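# A short proof of scattering for the Schrödinger–Debye system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the small-data scattering theorems of Correia and Oliveira for the Schrödinger–Debye system. In dimensions 2, 3 and 4, one contraction covers all the function spaces and needs smallness only in $L^2\times L^2$. In dimension 1, the phase correction is read off from the Debye equation along rays, without any oscillatory integral analysis. We also show that two details of the original statements need correction.

## 1. Introduction

Consider, for $t\ge0$ and $x\in\mathbb R^d$,
$$
iu_t+\tfrac12\Delta u=vu,\qquad \mu v_t+v=\lambda|u|^2,\qquad (u,v)(0)=(u_0,v_0),
$$
where $v$ is real, $\mu>0$ and $\lambda=\pm1$. Passing to $(\sqrt\mu\,u,\mu v)(\mu t,\sqrt\mu\,x)$, we may assume $\mu=1$. With $S(t)=e^{it\Delta/2}$, a solution is a pair satisfying
$$
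u(t)=S(t)u_0-i\int_0^tS(t-s)(vu)(s)\,ds,\qquad
v(t)=e^{-t}v_0+\lambda\int_0^te^{s-t}|u(s)|^2\,ds. \tag{1}
$$
We write $f(t)=S(-t)u(t)$ and use the unitary Fourier transform. The $L^\rho(\mathbb R^d)$ norm is $\|\cdot\|_\rho$, and
$$
\|g\|_{H^1}=\|g\|_2+\|\nabla g\|_2,\qquad \|g\|_\Sigma=\|g\|_{H^1}+\|xg\|_2 .
$$

### Previous results

The Cauchy problem was studied in [1, 4, 5], among other papers. Small global solutions in weak Lebesgue spaces were constructed in [3]. The scattering theory is due to Correia and Oliveira [6], and I know of no other proof of it. In the numbering of the arXiv version, their main results are as follows.

* **Theorem 1.4** ($d=4$) gives scattering for small data in $L^2\times L^2$, $H^1\times H^1$ and $\Sigma\times H^1$. Each space has its own set of estimates.
* **Theorem 1.5** ($d=2,3$) gives scattering and decay in $\Sigma\times H^1$. The proof couples a Strichartz bootstrap to a time-decay bootstrap, with different estimates in the two dimensions.
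* **Theorem 1.6** ($d=1$) gives modified scattering and $t^{-1/2}$ decay. The proof adapts the space-time resonance argument of Kato and Pusateri [8] to a trilinear oscillatory integral with two time variables.

### Results

**Theorem A.** *Let $d\in\{2,3,4\}$, and let $(X,Y)$ be $(L^2,L^2)$, $(H^1,H^1)$ or $(\Sigma,H^1)$. There is $\varepsilon>0$ such that, if $(u_0,v_0)\in X\times Y$ and*
$$\|u_0\|_2+\|v_0\|_2\le\varepsilon,$$
*then (1) has a solution in $C([0,\infty);X\times Y)$, unique among solutions with $u\in L^{8/d}_{\rm loc}([0,\infty);L^4)$. Moreover:*

(a) *There is $u_+\in X$ such that $\|S(-t)u(t)-u_+\|_X+\|v(t)\|_Y\to0$ as $t\to\infty$.*

(b) *If $X=\Sigma$, $2\le\rho<\infty$ and $\gamma:=d(\frac12-\frac1\rho)\le1$, then*
$$\|u(t)\|_\rho\le C_\rho\big(\|u_0\|_\Sigma+\|v_0\|_{H^1}\big)(1+t)^{-\gamma}.$$

(c) *Except in the case $d=2$, $X=\Sigma$, we also have $\|u(t)-S(t)u_+\|_X\to0$.*

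**Theorem B.** *Let $d=1$. There is $\varepsilon>0$ such that, if $(u_0,v_0)\in\Sigma\times H^1$ and*
$$\|u_0\|_{H^1}+\|v_0\|_{H^1}+\|u_0\|_2\|xu_0\|_2^2\le\varepsilon, \tag{2}$$
*then (1) has a unique solution in $C([0,\infty);\Sigma\times H^1)$. For $t\ge1$ it satisfies $\|u(t)\|_\infty\lesssim t^{-1/2}$ and $\|v(t)\|_\infty\lesssim t^{-1}$. Put*
$$
\Psi(t,\xi)=\lambda\int_1^t\!\!\int_1^s\frac{e^{s'-s}}{s'}\Big|\hat f\Big(s',\frac{s}{s'}\xi\Big)\Big|^2ds'\,ds .
$$
*Then there is a unique $u_+\in L^2$, with $\hat u_+\in L^\infty$, such that*
$$\|e^{i\Psi(t)}\hat f(t)-\hat u_+\|_{L^2\cap L^\infty}\lesssim(1+\|xu_0\|_2)\,t^{-1/8}.$$

This is the phase of [6], with the sign $\lambda$ and the constant for our Fourier normalization made explicit. For $\lambda=1$, multiplying the transform by $\sqrt2$ gives the coefficient $1/(2s')$ printed there.

Theorems A and B contain Theorems 1.4–1.6 of [6], apart from two points at which the printed statements are false. Section 4 gives the counterexamples.

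1. Theorem 1.6 is printed with smallness in $H^1\times H^1$ only, which fails because of small solitons when $\lambda=-1$. Its proof [6, Proposition 4.1] uses smallness in $\Sigma\times H^1$. Condition (2) is weaker than that: it allows any value of $\|xu_0\|_2$, with an $H^1$ threshold depending on that value. Whether this dependence can be removed when $\lambda=1$ is settled neither here nor in [6].
2. For $d=2$, scattering in $\Sigma$ must be understood in the usual sense (a), as in [2, Chapter 7]. The printed form (c) fails whenever $u_0\ne0$.

### What is new

For $d\ge2$, Young's inequality in time closes the estimate in a single Strichartz norm. We put the derivative and the weight into that norm with a small coefficient. One contraction then treats all nine cases, with no local theory and no decay bootstrap. It also gives more than [6]: only $L^2$ smallness is needed, and unweighted data are allowed for $d=2,3$.

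For $d=1$, we never expand the nonlinearity in frequency. We keep $v$ as a real potential and evaluate it at $x=t\xi$. The Debye formula then gives both the weighted estimate and the phase. No long-time bound on $\|u\|_{H^1}$ is needed.

The tools are classical. Strichartz contractions and the operator $x+it\nabla$ are standard for NLS [2]. For $d=4$ and $X=L^2$ our estimate is that of [6], and (6) below repackages the splitting $t=s+(t-s)$ of [6, Lemma 2.3]. Section 3 uses the factorization and integrating factor of Hayashi and Naumkin [7]; see also [10] for the ray variables. Beyond textbook inequalities, the only result we quote is the Strichartz estimate (4).

We will often use the bound
$$\int_0^te^{s-t}(1+s)^{-b}\,ds\lesssim_b(1+t)^{-b}\qquad(b\ge0), \tag{3}$$
which follows from $1+t\le(1+s)(1+t-s)$.

## 2. Proof of Theorem A

For $d=2,3,4$ respectively, let
$$(q,p,r)=(4,2,1),\quad(\tfrac83,4,2),\quad(2,\infty,\infty).$$
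Then $q=8/d$, and we have the Hölder and Young relations
$$\frac1{q'}=\frac1p+\frac1q,\qquad 1+\frac1p=\frac1r+\frac2q .$$
The pair $(q,4)$ is admissible, and is the endpoint when $d=4$. The Strichartz estimates [9] state that, for every interval $I\subset(0,\infty)$,
$$
\begin{aligned}
\Big\|S(t)g-i\int_0^tS(t-s)G(s)\,ds\Big\|_{L^q_tL^4_x}&\lesssim\|g\|_2+\|G\|_{L^{q'}_tL^{4/3}_x},\\
\Big\|\int_IS(-s)G(s)\,ds\Big\|_2&\lesssim\|\mathbf 1_IG\|_{L^{q'}_tL^{4/3}_x}.
\end{aligned}\tag{4}
$$

**Step 1: the norm.** Put $\delta=\|u_0\|_2+\|v_0\|_2$, $D=\|u_0\|_X+\|v_0\|_Y$ and $\theta=\delta/D\le1$, with $\theta=1$ for zero data. Let $(\alpha,\beta)$ be $(0,0)$, $(\theta,0)$ or $(\theta,\theta)$ according as $X$ is $L^2$, $H^1$ or $\Sigma$. With $J(t)=x+it\nabla=S(t)xS(-t)$, define
$$
\|g\|_{\rho,t}=\|g\|_\rho+\alpha\|\nabla g\|_\rho+\beta\|J(t)g\|_\rho,\qquad [g]=\|g\|_2+\alpha\|\nabla g\|_2,
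$$
omitting terms with coefficient zero. The norms $\|\cdot\|_{2,0}$ and $[\,\cdot\,]$ are equivalent to those of $X$ and $Y$, and
$$\|u_0\|_{2,0}+[v_0]\le\delta+\theta D=2\delta .$$

Let $E$ and $Z$ be the Banach spaces with norms
$$\|u\|_E=\big\|\,\|u(t)\|_{4,t}\big\|_{L^q(0,\infty)},\qquad \|G\|_Z=\big\|\,\|G(t)\|_{4/3,t}\big\|_{L^{q'}(0,\infty)} .$$
The operator $\nabla$ commutes with $S$, and $J(t)S(t-s)=S(t-s)J(s)$. Hence (4) also holds with $E$, $\|\cdot\|_{2,0}$ and $Z$ in place of $L^qL^4$, $\|\cdot\|_2$ and $L^{q'}L^{4/3}$. The constants do not depend on $\theta$.

**Step 2: the nonlinear estimate.** At a fixed time, $J=J(t)$ obeys the product rules
$$
J(g_1\bar g_2g_3)=(Jg_1)\bar g_2g_3-g_1\overline{Jg_2}\,g_3+g_1\bar g_2Jg_3,\qquad J(v_0g)=v_0Jg+itg\nabla v_0 .
$$
Together with the product rule for $\nabla$, Hölder's inequality and $\beta\le\alpha$, these give
$$
\|g_1\bar g_2g_3\|_{4/3,t}\le\prod_{j=1}^3\|g_j\|_{4,t},\qquad \|v_0g\|_{4/3,t}\le(1+t)[v_0]\,\|g\|_{4,t}. \tag{5}
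$$
Since $J(t)-J(s)=i(t-s)\nabla$ and $\beta\le\alpha$, we also have
$$\|g\|_{4,t}\le(1+|t-s|)\,\|g\|_{4,s}. \tag{6}$$

By (1), $vu=e^{-t}v_0u+\lambda\mathcal T(u,u,u)$, where
$$\mathcal T(u_1,u_2,u_3)(t)=\int_0^te^{s-t}u_1(s)\overline{u_2(s)}\,u_3(t)\,ds .$$
Let $a_j(t)=\|u_j(t)\|_{4,t}$ and $k(t)=(1+t)^2e^{-t}$, extended by zero to $t<0$. By (5) and (6),
$$
\|e^{-t}v_0u_3(t)\|_{4/3,t}\le[v_0]\,k(t)a_3(t),\qquad
\|\mathcal T(u_1,u_2,u_3)(t)\|_{4/3,t}\le\big(k*(a_1a_2)\big)(t)\,a_3(t).
$$
Hölder's and Young's inequalities in time now yield
$$
\|e^{-t}v_0u_3\|_Z\le\|k\|_{L^p}[v_0]\,\|u_3\|_E,\qquad
\|\mathcal T(u_1,u_2,u_3)\|_Z\le\|k\|_{L^r}\prod_{j=1}^3\|u_j\|_E. \tag{7}
$$

**Step 3: the contraction.** Let $\Gamma u$ be the right side of the first equation in (1), with $v$ given by the second. By (4) and (7),
$$
\begin{aligned}
\|\Gamma u\|_E&\le C\big(\delta+\delta\|u\|_E+\|u\|_E^3\big),\\
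\|\Gamma u-\Gamma\tilde u\|_E&\le C\big(\delta+\|u\|_E^2+\|\tilde u\|_E^2\big)\|u-\tilde u\|_E,
\end{aligned}
$$
where $C$ depends only on $d$. For small $\varepsilon$, the map $\Gamma$ is a contraction of the ball $\|u\|_E\le2C\delta$. Its fixed point is a global solution, and $G:=vu$ satisfies $\|G\|_Z\lesssim\delta$.

The same two inequalities hold on any interval $(0,T)$ with $\alpha=\beta=0$. By the first and continuity in $T$, every solution in $L^q_{\rm loc}L^4$ has $L^qL^4$ norm at most $2C\delta$. The second then gives uniqueness.

**Proof of (a).** We have $f(t)=u_0-i\int_0^tS(-s)G(s)\,ds$. By (4) and $q'<\infty$, the function $f$ is continuous in $X$ and has a limit $u_+\in X$. Also
$$\sup_t\|f(t)\|_X\lesssim\delta/\theta=D .$$
Let $a(s)=\|u(s)\|_{4,s}$. Then $[\,|u(s)|^2]\le a(s)^2$ and $a\in L^q$ with $2\le q<\infty$, so $v$ is continuous in $Y$. Splitting its integral in (1) at $t/2$ gives
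$$[v(t)]\lesssim e^{-t}[v_0]+e^{-t/2}\|a\|_{L^q}^2+\|a\|_{L^q(t/2,\infty)}^2\longrightarrow0 .$$

**Proof of (b).** We have $\|u(t)\|_{H^1}+\|J(t)u(t)\|_2=\|f(t)\|_\Sigma\lesssim D$. Use the Gagliardo–Nirenberg inequality $\|z\|_\rho\lesssim\|z\|_2^{1-\gamma}\|\nabla z\|_2^\gamma$. For $t\le1$ take $z=u$. For $t\ge1$ take $z=e^{-i|x|^2/2t}u$, for which $|\nabla z|=|Ju|/t$.

**Proof of (c).** Since $S(t)$ is an isometry of $L^2$ and $H^1$, only the weight needs attention. Let $X=\Sigma$. Then
$$x\big(u(t)-S(t)u_+\big)=S(t)(x-it\nabla)\big(f(t)-u_+\big), \tag{8}$$
so by (a) it suffices to show that $t\|\nabla(f(t)-u_+)\|_2\to0$.

By (b) with $\rho=4$ and (3), $\|v(t)\|_2\lesssim_D(1+t)^{-d/2}$. For $d=3,4$ this gives $(1+t)v\in L^pL^2$. Therefore
$$it\nabla G=JG-vJu+itv\nabla u\in L^{q'}L^{4/3}.$$
By (4),
$$t\|\nabla(f(t)-u_+)\|_2\lesssim\|s\nabla G(s)\|_{L^{q'}((t,\infty);L^{4/3})}\longrightarrow0.\qquad\blacksquare$$

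## 3. Proof of Theorem B

Write $\|g\|_*=\|g\|_2+\|g\|_\infty$. On $\mathbb R$ we have
$$
\|g\|_\infty^2\le\|g\|_2\|g'\|_2,\qquad \|gh\|_{H^1}\le\|g\|_\infty\|h\|_{H^1}+\|g\|_{H^1}\|h\|_\infty, \tag{9}
$$
$$
\|(S(\pm1/t)-1)g\|_*\lesssim t^{-1/4}\|g'\|_2\qquad(t\ge1). \tag{10}
$$
To prove (10), note that by scaling the symbol $(e^{\mp i\zeta^2/2t}-1)/\zeta$ has $L^\infty$ norm $O(t^{-1/2})$ and $L^2$ norm $O(t^{-1/4})$. Then apply Plancherel and Cauchy–Schwarz.

Put $m=\|u_0\|_2$ and $M=1+\|xu_0\|_2$, so that $mM^2\le2\varepsilon$ by (2). The case $m=0$ is trivial, so assume $m>0$. All implicit constants in this section are absolute.

**Step 1: local theory.** The group $S(t)$ is strongly continuous on $\Sigma$, and
$$\|vu\|_\Sigma\le\|v\|_\infty\|u\|_\Sigma+\|u\|_\infty\|v\|_{H^1},\qquad \||u|^2\|_{H^1}\le2\|u\|_\infty\|u\|_{H^1}.$$
Picard iteration therefore gives a unique maximal solution in $C([0,T_*);\Sigma\times H^1)$. Since $v$ is real, $\|u(t)\|_2=m$. A bound on $\|u\|_\infty$ bounds $\|v\|_\infty$ by (1). So, by Gronwall's inequality, the solution continues as long as $\|u\|_\infty$ stays bounded.

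The function $h=\|u\|_{H^1}+\|v\|_{H^1}$ satisfies $h(t)\le\varepsilon+C\int_0^th^2$. For small $\varepsilon$ it follows that $T_*>1$ and $h\le2\varepsilon$ on $[0,1]$. Gronwall's inequality then gives $\|f(1)\|_\Sigma\lesssim M$.

**Step 2: the equations along rays.** For later use we write this step in any dimension. For $t\ge1$ set
$$F(t)=\hat f(t),\qquad w(t)=S(-1/t)F(t),\qquad V(t,\xi)=v(t,t\xi).$$
Expanding the square in the kernel $(2\pi it)^{-d/2}e^{i|x-y|^2/2t}$ of $S(t)$ gives
$$(S(t)g)(t\xi)=(it)^{-d/2}e^{it|\xi|^2/2}\,\big(S(-1/t)\hat g\big)(\xi).$$
Apply this to $g=f$ and to $g=if_t=S(-t)(vu)$. We obtain
$$|u(t,t\xi)|=t^{-d/2}|w(t,\xi)|,\qquad iF_t=S(1/t)(Vw). \tag{11}$$
The formula for $v$, started at time 1, becomes
$$V(t,\xi)=e^{1-t}v(1,t\xi)+\lambda\int_1^t\frac{e^{s-t}}{s^d}\Big|w\Big(s,\frac ts\xi\Big)\Big|^2ds. \tag{12}$$
For $d=1$, the derivative $\Psi_t$ is exactly the last term of (12) with $F$ in place of $w$.

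**Step 3: slow growth in $H^1$.** Let $K(t)=\|F(t)\|_\infty+\|w(t)\|_\infty$, a continuous function. Let $\eta\in(0,1]$ be an absolute constant to be fixed below, and take $\varepsilon\le\eta^2$ small in terms of $\eta$. By (9), $K(1)\lesssim(mM)^{1/2}$, so $K(1)<\eta$.

Suppose that $K\le\eta$ on $[1,T]$, where $T<T_*$, and put
$$N=M+\sup_{1\le t\le T}t^{-1/8}\|F(t)\|_{H^1}.$$
Note that $\|w\|_{H^1}=\|F\|_{H^1}$, and that $\|g(b\,\cdot)\|_{H^1}\le b^{1/2}\|g\|_{H^1}$ for $b\ge1$. So (12), (9) and (3) give, on $[1,T]$,
$$
\begin{aligned}
\|V(t)\|_\infty&\lesssim\eta^2t^{-1},\\
\|V(t)\|_{H^1}&\lesssim\varepsilon t^{1/2}e^{-t}+\eta N\int_1^te^{s-t}(t/s)^{1/2}s^{-7/8}\,ds\lesssim\eta Nt^{-7/8}.
\end{aligned}\tag{13}
$$
By (11) and (9),
$$\|F_t\|_{H^1}=\|Vw\|_{H^1}\lesssim\eta^2Nt^{-7/8}.$$
Integrating gives $N\le CM+C\eta^2N$. Fix $\eta$ so that $C\eta^2\le\frac12$. Then $N\lesssim M$, and with (10) we get
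$$
\|F\|_{H^1}\lesssim Mt^{1/8},\qquad \|Vw\|_{H^1}\lesssim Mt^{-7/8},\qquad \|w-F\|_*\lesssim Mt^{-1/8}. \tag{14}
$$

**Step 4: the phase.** Subtract $\Psi_t$ from (12). By (14) and (3),
$$\|V-\Psi_t\|_\infty\lesssim e^{-t}+\int_1^t\frac{e^{s-t}}sK(s)\,\|w(s)-F(s)\|_\infty\,ds\lesssim Mt^{-9/8}.$$
By (11),
$$
i\partial_t(e^{i\Psi}F)=e^{i\Psi}\Big\{(S(1/t)-1)(Vw)+V(w-F)+(V-\Psi_t)F\Big\}.
$$
Each term in braces is $O(Mt^{-9/8})$ in the norm $\|\cdot\|_*$. For the first use (10) and (14), for the second (13) and (14), and for the third $\|F\|_*\le m+\eta\le2$. Since $\Psi$ is real, integration gives
$$\|e^{i\Psi(t)}F(t)-e^{i\Psi(\tau)}F(\tau)\|_*\lesssim M\tau^{-1/8}\qquad(1\le\tau\le t\le T). \tag{15}$$

**Step 5: conclusion.** Take $\tau=(M/m)^{8/3}\ge1$. For $1\le t\le\min(\tau,T)$, (9) and (14) give
$$K(t)\lesssim(mM\tau^{1/8})^{1/2}=(mM^2)^{1/3}.$$
For $\tau\le t\le T$, (14) and (15) give
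$$K(t)\lesssim K(\tau)+M\tau^{-1/8}\lesssim(mM^2)^{1/3}.$$
Thus $K\le C\varepsilon^{1/3}\le\eta/2$ on $[1,T]$. By continuity, $K\le\eta$ on all of $[1,T_*)$.

Now (11) gives $\|u(t)\|_\infty\le\eta t^{-1/2}$, so $T_*=\infty$. Next, (13) gives $\|v(t)\|_\infty\lesssim t^{-1}$. Finally, (15) shows that $e^{i\Psi}F$ converges in $L^2\cap L^\infty$ at the stated rate. Its limit defines $\hat u_+$. $\blacksquare$

## 4. On the form of the statements

This section is not used in the proofs above.

### 4.1. Smallness in $H^1\times H^1$ does not suffice when $d=1$

For $\lambda=-1$ and $\kappa>0$, the pair
$$u=\kappa e^{i\kappa^2t/2}\operatorname{sech}(\kappa x),\qquad v=-\kappa^2\operatorname{sech}^2(\kappa x)$$
solves the system. Its data lie in $\Sigma\times H^1$ and tend to zero in $H^1\times H^1$ as $\kappa\to0$. Neither component decays in time.

### 4.2. The exception in Theorem A(c) is necessary

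In Theorem A let $d=2$, $X=\Sigma$ and $u_0\ne0$. Put $W=\hat u_+$, which is nonzero by conservation of mass. Since $vu\in C_tL^2$, the identities (11) and (12) apply. By (a), $w(t)\to W$ in $H^1\subset L^6$.

Substitute $s=t-\sigma$ in (12), and put $b=t/(t-\sigma)\in[1,1+\sigma]$. This gives
$$t^2V(t,\xi)=t^2e^{1-t}v(1,t\xi)+\lambda\int_0^{t-1}e^{-\sigma}b^2|w(t-\sigma,b\xi)|^2\,d\sigma .$$
By dominated convergence, $t^2V\to\lambda|W|^2$ in $L^3$. Hence $it^2F_t\to\lambda|W|^2W$ in $L^2$ by (11). Integrating from $t$ to $\infty$ gives $t(F-W)\to i\lambda|W|^2W$ in $L^2$. By (8), (a) and Fatou's lemma,
$$
\liminf_{t\to\infty}\|x(u(t)-S(t)u_+)\|_2=\liminf_{t\to\infty}\,t\|\xi(F-W)\|_2\ge\big\||\xi|\,|W|^3\big\|_2>0 .
$$
No other choice of $u_+$ is possible, since convergence in $L^2$ already determines it.

### 4.3. The phase is logarithmic

In the setting of Theorem B, there is $\Phi\in L^\infty$ such that
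$$\|\Psi(t)-\lambda|\hat u_+|^2\log t-\Phi\|_\infty\lesssim t^{-1/8}. \tag{16}$$
Here and below, constants may depend on $M$. This is the expansion anticipated in [6, Remark 1.7].

By (13), $\|v_x\|_2=t^{-1/2}\|V_\xi\|_2\lesssim t^{-11/8}$. Since $v$ is real, $\frac d{dt}\|u_x\|_2\le\|u\|_\infty\|v_x\|_2$, so $\|\xi F\|_2=\|u_x\|_2$ is bounded. Hence
$$|\xi|\,|F(s,\xi)|^2\le2\|\xi F\|_2\|F_\xi\|_2\lesssim s^{1/8}.$$
For $b\ge1$ we also have $|F(s,b\xi)-F(s,\xi)|\lesssim((b-1)|\xi|)^{1/2}s^{1/8}$. Combining these bounds with $b=t/s$ gives
$$\big||F(s,t\xi/s)|^2-|F(s,\xi)|^2\big|\lesssim(t-s)^{1/2}s^{-5/16}.$$
Moreover, $\||F(s)|^2-|\hat u_+|^2\|_\infty\lesssim s^{-1/8}$ and $|s^{-1}-t^{-1}|\le(t-s)s^{-2}$. Inserting these three estimates into the formula for $\Psi_t$ gives $\Psi_t=\lambda|\hat u_+|^2/t+O(t^{-9/8})$, uniformly in $\xi$. Integration proves (16).
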